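\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp rigidity of critical points \\ for a nonlocal Ohta-Kawasaki energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study volume-constrained critical points of the sum of the $s$-perimeter and a Riesz repulsion with exponent $\alpha\in(0,n)$. We prove that a critical point with diameter at most $((n+s)/\alpha)^{1/(n+s-\alpha)}$ is a ball, and that this constant is optimal in every dimension $n\ge2$.

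For small volumes, we also prove that every connected critical point and every stable critical point is a ball, with no assumption on the diameter or on the energy. This follows from a decomposition of arbitrary critical points into nearly round, well separated droplets and a small remainder.
\end{abstract}

\tableofcontents

\section{Introduction}

Gamow's liquid drop model assigns to a set $E\subset\R^3$ of prescribed volume the energy
\begin{equation}\label{gamow}
P(E)+\iint_{E\times E}\frac{dx\,dy}{|x-y|}.
\end{equation}
Its minimizers of small volume are balls \cite{KM}, and the exact range of volumes has recently been found in \cite{CG}. Critical points are less rigid. In two dimensions, connected critical points in the small mass regime are treated in \cite{Go}, where they are shown to be discs. In $\R^3$, however, del Pino, Frank and Musso \cite{dPFM} have constructed connected, non-spherical critical points of every small volume.

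This paper deals with the fractional counterpart of \eqref{gamow},
\[
F(E):=P_s(E)+\iint_{E\times E}\frac{dx\,dy}{|x-y|^\alpha},
\qquad
P_s(E):=\iint_{E\times E^c}\frac{dx\,dy}{|x-y|^{n+s}},
\]
where $P_s$ is the fractional perimeter of \cite{CRS}. Throughout,
\[
n\ge2,\qquad s\in(0,1),\qquad \alpha\in(0,n).
\]
By a \emph{critical point} we mean a nonempty open set $E\subset\R^n$, with finite volume $m:=|E|$ and boundary of class $C^2$, which solves the Euler-Lagrange equation of $F$ under the volume constraint. That is, for some $\lambda\in\R$,
\begin{equation}\label{EL}
\kappa_E+2V_E=\lambda\qquad\text{on }\partial E,
\end{equation}
where
\[
\kappa_E(x):={\rm p.v.}\int_{\R^n}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy,
\qquad V_E(x):=\int_E\frac{dy}{|x-y|^\alpha}.
\]

Balls are the minimizers of $F$ for small $m$, by \cite[Theorem 1.3]{FFMMM}. For critical points, Dipierro, Novaga and Valdinoci \cite[Theorem 1]{DNV} proved that $E$ is a ball provided that
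\begin{equation}\label{old}
\alpha<n-1\qquad\text{and}\qquad
\diam(E)\le c_o\,m^{\frac{n+1+\alpha}{n(2n+s+1)}},
\end{equation}
for a small $c_o>0$. Their proof relies on the quantitative Alexandrov theorem of \cite{CFMN}. They also found disconnected critical points of small volume when $n=1$. We are not aware of any later improvement of \eqref{old}.

Our first result gives the optimal condition on the diameter. Set
\begin{equation}\label{defG}
G(r):=r^{-n-s}-r^{-\alpha},\qquad
d_*:=\Big(\frac{n+s}{\alpha}\Big)^{\frac1{n+s-\alpha}},
\end{equation}
so that $G'<0$ in $(0,d_*)$ and $G'>0$ in $(d_*,\infty)$.

\begin{theorem}\label{T1}
Every critical point with $\diam(E)\le d_*$ is a ball.
\end{theorem}

By the isodiametric inequality, \eqref{old} with $c_o$ small implies $\diam(E)\le d_*$. The diameter allowed by \eqref{old} tends to zero with $m$, while $d_*$ does not depend on $m$. If $E$ is rescaled to unit volume and $\eps:=m^{(n+s-\alpha)/n}$, then the bound $c_o\eps^{-1/(2n+s+1)}$ of \cite{DNV} is replaced by $d_*\eps^{-1/(n+s-\alpha)}$.

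Our main result removes the condition on the diameter for connected sets and for stable sets. A critical point is called \emph{stable} if $\frac{d^2}{dt^2}F(\Phi_t(E))|_{t=0}\ge0$ for every smooth family of diffeomorphisms with $\Phi_0={\rm Id}$ and $|\Phi_t(E)|=m$.

\begin{theorem}\label{T2}
There exist $m_o,C_o>0$, depending only on $n$, $s$ and $\alpha$, such that, for a critical point $E$ with volume $m\le m_o$, the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is a ball;
\item[(ii)] $E$ is connected;
\item[(iii)] $E$ is stable;
\item[(iv)] $\diam(E)\le d_*$.
\end{itemize}
Moreover, a connected critical point of any volume $m$ is a ball or satisfies
\begin{equation}\label{univ}
\diam(E)\le C_o\,m^{1+\frac{(n-1)(n-\alpha)}{ns}}.
\end{equation}
\end{theorem}

By \cite{dPFM}, the implication from (ii) to (i) is false for the energy \eqref{gamow}.

We deduce Theorem~\ref{T2} from a description of general critical points. Let $\kappa_1>0$ be the fractional mean curvature of the unit ball. We will see in Corollary~\ref{basic} that $\lambda>0$, so we may define
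\[
\rho:=\Big(\frac{\kappa_1}{\lambda}\Big)^{1/s},\qquad
\xi:=\frac{m^{1-\alpha/n}}{\lambda}.
\]
The same corollary gives $\xi\le Cm^{(n+s-\alpha)/n}$. Thus $\xi$ is small whenever the volume is small. For $\delta\in(0,1/4]$, a \emph{$\delta$-droplet} of $E$ is a set of the form $\Omega=E\cap B_{\rho/\delta}(p)$ such that
\[
B_{(1-\delta)\rho}(p)\subseteq\Omega\subseteq B_{(1+\delta)\rho}(p).
\]

\begin{theorem}\label{T3}
For each $\delta\in(0,1/4]$ there exist $\xi_\delta,C_\delta>0$, depending only on $n$, $s$, $\alpha$ and $\delta$, with the following property. Let $E$ be a critical point with $\xi\le\xi_\delta$. Then its $\delta$-droplets form a finite disjoint family $\Omega_1,\dots,\Omega_N$ with $N\ge1$, and the set $Z:=E\setminus(\Omega_1\cup\dots\cup\Omega_N)$ satisfies
\[
|Z|\le C_\delta\,\xi\,m.
\]
If $N<1/(C_\delta\xi)$, then $Z$ is empty. If $N=1$, then $E$ is a ball.
\end{theorem}

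We do not know whether $Z$ can be nonempty when $N$ is very large. Our last result shows that any number of components can occur, and that $d_*$ cannot be increased in Theorem~\ref{T1}, even for arbitrarily small volumes.

\begin{theorem}\label{T4}
For each $N\ge2$ there exists $m_N=m_N(n,s,\alpha)>0$ such that, for every $m\in(0,m_N)$, there is a critical point $E$ with volume $m$, boundary of class $C^\infty$ and exactly $N$ connected components. When $N=2$, it satisfies
\[
d_*<\diam(E)\le d_*+C(n,s,\alpha)\,m^{1/n}.
\]
\end{theorem}

Once the monotonicity of $G$ in $(0,d_*)$ is noticed, Theorem~\ref{T1} is close to the Alexandrov theorems for decreasing kernels in \cite{CFSW,CFMN,BF,CyG}, which are proved by moving planes. For Theorem~\ref{T2} we need estimates that do not deteriorate with the diameter, and we argue differently. We test \eqref{EL} with the initial velocity of Brock's continuous Steiner symmetrization \cite{Br} and average over the directions. The sign property behind this goes back to \cite{BLL}, and continuous symmetrization has been applied to stationary states of nonlocal energies in \cite{CHVY,GPSY,DV}. Here it gives an integral identity which can be localized at the scale $\rho$. We combine it with the density estimate of Kwa\'snicki and Thompson \cite{KT}. The construction in Theorem~\ref{T4} uses the framework of Cabr\'e, Fall and Weth \cite{CFW}.

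\medskip

Section~\ref{secdens} collects density and potential estimates, and Section~\ref{secchord} contains the integral identity and related estimates on chords. Theorems~\ref{T1}, \ref{T3}, \ref{T2} and~\ref{T4} are then proved, in this order, in Sections~\ref{sec1}--\ref{sec4}.

Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $n$, $s$ and $\alpha$. We write $\omega:=|B_1|$ and $S:=\partial B_1$, and $de$ is the uniform \emph{probability} measure on $S$.

\section{Density and potential estimates}\label{secdens}

The next lemma is essentially a special case of \cite[Theorem 1.2]{KT}. We include a short proof for completeness.

\begin{lemma}\label{dens}
For each $M\ge0$ there exists $\theta=\theta(n,s,M)\in(0,1)$ with the following property. If $A$ is an open set with $C^2$ boundary, $r>0$ and $\kappa_A\le Mr^{-s}$ on $\partial A$, then $|A\cap B_r(x)|\ge\theta\omega r^n$ for all $x\in\overline A$.
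\end{lemma}

\begin{proof}
We may take $r=1$ and $x=0$. Suppose that $|A\cap B_1|<\theta\omega$. By the Hardy-Littlewood inequality, the maximal function of $\chi_{A\cap B_1}$ exceeds $\sqrt\theta$ on a set of measure at most $C\sqrt\theta$. Since $|\partial A|=0$, for $\theta$ small there is $y\in B_{1/8}\setminus\overline A$ such that
\begin{equation}\label{maxf}
|A\cap B_1\cap B_R(y)|\le\sqrt\theta\,\omega R^n\qquad\text{for all }R>0.
\end{equation}
Let $t:=\dist(y,\overline A)\in(0,1/8)$, and take $z\in\partial A$ with $|z-y|=t$. Note that $|z|<1/4$. Let $\eps\in(0,1)$.

As $B_t(y)$ touches $A$ from outside at $z$, the contribution of $B_{\eps t}(z)$ to $\kappa_A(z)$ is at least $-Ct^{-s}$. Hence
\[
\kappa_A(z)\ge-Ct^{-s}+\frac{n\omega}{s}(\eps t)^{-s}
-2\int_{A\setminus B_{\eps t}(z)}\frac{dw}{|w-z|^{n+s}}.
\]
The part of the last integral outside $B_1$ is at most $C\le Ct^{-s}$. For $w\in A\setminus B_{\eps t}(z)$ we have $t\le|w-y|\le2|w-z|/\eps$. So, by \eqref{maxf} with $R=2^kt$, the part inside $B_1$ is at most $C\eps^{-n-s}\sqrt\theta\,t^{-s}$. Therefore
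\[
t^s\kappa_A(z)\ge c\eps^{-s}-C-C\eps^{-n-s}\sqrt\theta.
\]
Choosing first $\eps$ and then $\theta$ small, we obtain $\kappa_A(z)>M$, a contradiction.
\end{proof}

From now on, $\theta$ is the constant corresponding to $M=\kappa_1$. Recall that a ball of radius $r$ has curvature $\kappa_1r^{-s}$, and that $A\subseteq A'$ implies $\kappa_A\ge\kappa_{A'}$ on $\partial A\cap\partial A'$.

\begin{corollary}\label{basic}
Every critical point $E$ is bounded and has $\lambda>0$. Moreover,
\begin{gather}
|E\cap B_r(x)|\ge\theta\omega r^n\qquad\text{for }x\in E,\ r\le\rho,\label{din}\\
V_E\le Cm^{1-\alpha/n},\qquad c\rho^{n+s-\alpha}\le\xi\le Cm^{(n+s-\alpha)/n}.\label{pot}
\end{gather}
There exists $\xi_o=\xi_o(n,s,\alpha)>0$ such that, if $\xi\le\xi_o$, then also
\begin{gather}
|B_r(x)\setminus E|\ge\theta\omega r^n\qquad\text{for }x\notin E,\ r>0,\label{dout}\\
B_r(p)\subseteq E\quad\Longrightarrow\quad r\le(1+C\xi)\rho<2\rho.\label{inr}
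\end{gather}
\end{corollary}

\begin{proof}
By \eqref{EL} we have $\kappa_E\le\lambda$. Lemma~\ref{dens} then bounds $|E\cap B_1(x)|$ from below, uniformly in $x\in E$. Since $m<\infty$, the set $E$ is bounded. Touching it with a ball that contains it, we find $\lambda>0$.

Now $\kappa_E\le\kappa_1\rho^{-s}$, which gives \eqref{din} and in particular $\rho\le Cm^{1/n}$. Splitting the integral that defines $V_E$ at $|x-y|=m^{1/n}$ gives the bound on $V_E$. The bounds on $\xi$ follow from $\kappa_1\xi=\rho^sm^{1-\alpha/n}$.

By \eqref{EL} and \eqref{pot}, we have $\kappa_E\ge(1-C\xi)\kappa_1\rho^{-s}$. This is positive for $\xi$ small, so Lemma~\ref{dens} applies to $\R^n\setminus\overline E$ at every scale and gives \eqref{dout}. Finally, if $B_r(p)\subseteq E$, we enlarge this ball until it touches $\partial E$. At the contact point $\kappa_E\le\kappa_1r^{-s}$, and \eqref{inr} follows.
\end{proof}

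\section{Chord estimates}\label{secchord}

Let $E$ be a nonempty bounded open set and let $e\in S$. A \emph{chord} in direction $e$ is a connected component of the intersection of $E$ with a line parallel to $e$. For $x\in E$, set
\[
\tau_e(x):=\sup\{t>0:[x,x+te]\subset E\},\qquad
c_e(x):=x\cdot e+\frac{\tau_e(x)-\tau_{-e}(x)}2.
\]
These are bounded Borel functions of $(x,e)$, since $\tau$ is lower semicontinuous. The chord $I$ through $x$ has length $|I|=\tau_e(x)+\tau_{-e}(x)$. On $I$, the function $c_e$ equals the $e$-coordinate of the midpoint of $I$, which we denote by $c_I$. Polar coordinates give
\begin{equation}\label{polar}
\omega r^n\int_S\chi_{\{\tau_e(x)\ge r\}}\,de\le|E\cap B_r(x)|.
\end{equation}

We define a finite signed measure $\mu$ on $(0,\infty)$ by
\[
\int f\,d\mu:=\int_S\iint_{E\times E}\big(c_e(x)-c_e(y)\big)\big((x-y)\cdot e\big)f(|x-y|)\,dx\,dy\,de.
\]
It has no atoms and is concentrated on $(0,\diam(E))$. Given an open ball $B$, let $E_e^B$ be the union of the chords in direction $e$ that are contained in $B$, and set
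\[
D(B):=\int_S\iint_{E_e^B\times E_e^B}|c_e(x)-c_e(y)|^2\,dx\,dy\,de.
\]
The quantity $D(B)$ is nondecreasing in $B$, and is homogeneous of degree $2n+2$ under a common dilation of $E$ and $B$.

\begin{lemma}\label{sign}
The measure $\mu$ is nonnegative. If $B^1,\dots,B^k$ are disjoint balls of radius $R$, then
\begin{equation}\label{sumD}
\sum_{i=1}^kD(B^i)\le\mu((0,2R)).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded and Borel, and fix $e$. By Fubini's Theorem, the integral over $E\times E$ in the definition of $\mu$ splits into contributions of pairs of chords $I$, $J$, namely
\[
q(I,J):=h\int_I\int_J\big((x-y)\cdot e\big)f(|x-y|),\qquad h:=c_I-c_J.
\]
Let $z$ be the distance between the lines containing $I$ and $J$. The function $\varphi:=\chi_{(-|I|/2,|I|/2)}*\chi_{(-|J|/2,|J|/2)}$ is even, and nonincreasing on $[0,\infty)$. Thus
\begin{align*}
q(I,J)&=h\int_\R t\,f\big(\sqrt{t^2+z^2}\big)\,\varphi(t-h)\,dt\\
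&=\int_0^\infty t\,f\big(\sqrt{t^2+z^2}\big)\,h\,\big(\varphi(t-h)-\varphi(t+h)\big)\,dt\ge0,
\end{align*}
which shows that $\mu\ge0$.

Now take $f=\chi_{(0,2R)}$. If $I$ and $J$ lie in the same $B^i$, then $q(I,J)=h^2|I||J|$, which is the contribution of this pair to $D(B^i)$. Discarding all other pairs gives \eqref{sumD}.
\end{proof}

The Euler-Lagrange equation imposes a balance between the parts of $\mu$ below and above $d_*$:

\begin{lemma}\label{ident}
If $E$ is a critical point, then
\begin{equation}\label{virial}
\int_{(0,d_*)}\frac{|G'(r)|}{r}\,d\mu(r)=\int_{(d_*,\infty)}\frac{G'(r)}{r}\,d\mu(r)\le Cm^{2-\alpha/n}.
\end{equation}
In particular,
\begin{equation}\label{musmall}
\mu((0,R))\le CR^{n+s+2}\,m^{2-\alpha/n}\qquad\text{for }R\le d_*/2.
\end{equation}
\end{lemma}

\begin{proof}
For $\eps\in(0,d_*)$, consider the $C^1$ functions
\[
U_\eps(x):=\int_EG(\max\{|x-y|,\eps\})\,dy,\qquad
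W(x):=\int_E\max\{|x-y|,d_*\}^{-\alpha}\,dy.
\]
Differentiating and symmetrizing in $x$ and $y$, we obtain
\begin{align}
2\int_S\int_Ec_e\,\partial_eU_\eps\,dx\,de&=\int_{(\eps,\infty)}\frac{G'(r)}r\,d\mu(r),\label{symU}\\
-2\int_S\int_Ec_e\,\partial_eW\,dx\,de&=\alpha\int_{(d_*,\infty)}r^{-\alpha-2}\,d\mu(r).\label{symW}
\end{align}

Since $\partial E$ is compact and $C^2$, there is $C_E>0$ such that the integral of $\chi_{E^c}-\chi_E$ over $\partial B_r(x)$ is at most $C_Er^n$ in absolute value, for all $x\in\partial E$ and $r>0$. Setting $K_\eps:=\int_{\R^n}\max\{|y|,\eps\}^{-n-s}dy$, we deduce that
\[
|K_\eps-2U_\eps-\kappa_E-2V_E|\le C\,C_E\,\eps^{1-s}+C\eps^{n-\alpha}\qquad\text{on }\partial E.
\]
So, by \eqref{EL}, the oscillation of $U_\eps$ on $\partial E$ tends to zero with $\eps$.

A chord $I$ has endpoints $a,b\in\partial E$, ordered in the direction $e$, and
\[
\int_Ic_e\,\partial_eU_\eps=c_I\,\big(U_\eps(b)-U_\eps(a)\big).
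\]
By the area formula, the number of chords on the line $x'+\R e$, integrated over $x'\in e^\perp$, is at most $\mathcal H^{n-1}(\partial E)$. Hence
\[
\Big|\int_Ec_e\,\partial_eU_\eps\,dx\Big|\le\mathcal H^{n-1}(\partial E)\,\sup_{x\in E}|x|\;\mathop{\rm osc}_{\partial E}U_\eps\longrightarrow0,
\]
uniformly in $e$. The equality in \eqref{virial} now follows from \eqref{symU} by monotone convergence.

For the inequality, since $G'(r)/r\le\alpha r^{-\alpha-2}$, it suffices to bound \eqref{symW}. We write $-c_e=-x\cdot e+(x\cdot e-c_e)$. Symmetrizing again,
\[
-2\int_S\int_E(x\cdot e)\,\partial_eW\,dx\,de=\frac\alpha n\iint_{E\times E}\frac{\chi_{\{|x-y|>d_*\}}}{|x-y|^\alpha}\,dx\,dy\le m\sup W.
\]
Integration by parts on each chord gives
\[
\int_I(x\cdot e-c_I)\,\partial_eW=\frac{|I|}2\big(W(a)+W(b)\big)-\int_IW\le|I|\sup W.
\]
So \eqref{symW} is at most $3m\sup W$. As $W\le V_E$, the bound \eqref{pot} completes the proof of \eqref{virial}.

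Finally, $|G'(r)|/r\ge cr^{-n-s-2}$ for $r\le d_*/2$, which gives \eqref{musmall}.
\end{proof}

The oscillation of the midpoints also controls the distance from a ball:

\begin{lemma}\label{round}
Let $A$ be a nonempty bounded open set with barycenter $p$, and let $B=B_r(p)$ have the same volume as $A$. Then, with $c_e$ computed for $A$,
\[
r\int_{A\triangle B}\dist(x,\partial B)\,dx\le\frac n{2|A|}\int_S\iint_{A\times A}|c_e(x)-c_e(y)|^2\,dx\,dy\,de.
\]
\end{lemma}

\begin{proof}
We may take $p=0$. Then $\int_Ac_e=\int_Ax\cdot e=0$, so the right hand side equals $\Lambda:=n\int_S\int_Ac_e^2\,dx\,de$. On each chord,
\[
\int_I(x\cdot e)^2=|I|c_I^2+\frac{|I|^3}{12}=\int_I\Big(c_e^2+\frac{\tau_e^2}4\Big).
\]
In polar coordinates around $x\in A$,
\[
\frac{n\omega}2\int_S\tau_e(x)^2\,de\le\int_A|x-y|^{2-n}\,dy,
\]
with equality if $A$ is convex. Combining these facts gives
\[
\int_A|x|^2\,dx\le\Lambda+\frac1{2\omega}\iint_{A\times A}|x-y|^{2-n}\,dx\,dy.
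\]
When $A=B$, equality holds and $\Lambda=0$. By the Riesz rearrangement inequality (trivially, if $n=2$), the double integral does not decrease when $A$ is replaced by $B$. Therefore
\[
\Lambda\ge\int_A|x|^2\,dx-\int_B|x|^2\,dx=\int_{A\triangle B}\big||x|^2-r^2\big|\,dx,
\]
and the last integrand is at least $r\dist(x,\partial B)$.
\end{proof}

The next lemma is the step that replaces a bound on the diameter: where $D$ is small, a critical point is surrounded by an empty sphere.

\begin{lemma}\label{gap}
There exist $L\ge4$ and $\eta>0$, depending only on $n$ and $s$, with the following property. If $E$ is a critical point with $\xi\le\xi_o$, if $x_0\in E$, and if
\[
D(B_{3L\rho}(x_0))<\eta\rho^{2n+2},
\]
then $E\cap\partial B_{L\rho}(x_0)=\varnothing$.
\end{lemma}

\begin{proof}
We only use \eqref{din}, \eqref{dout} and \eqref{inr}, so we may translate and dilate to have $x_0=0$ and $\rho=1$. We suppose that there is $y_0\in E\cap\partial B_L$, and bound $D(B_{3L})$ from below. Fix $a=a(n)\in(0,1/4)$ such that $\{e\in S:|e\cdot e_1|\le4a\}$ has probability at most $1/4$, and set $\gamma:=\omega a^n/16$.

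\smallskip
\emph{Case 1: $|E\cap B_{2L}|\le\gamma L^n$.} Let $x\in E\cap B_1$ and $y\in E\cap B_1(y_0)$. The balls $B_{aL}(x)$ and $B_{aL}(y)$ lie in $B_{2L}$. By \eqref{polar}, each of the four inequalities
\[
\tau_{\pm e}(x)<aL,\qquad\tau_{\pm e}(y)<aL
\]
fails with probability at most $1/16$. Since $|x-y|\ge L/2$, the inequality $|(x-y)\cdot e|\ge2aL$ fails with probability at most $1/4$. So, for at least half of the directions, $x,y\in E_e^{B_{3L}}$ and $|c_e(x)-c_e(y)|\ge aL$. Integrating in $x$ and $y$ and using \eqref{din}, we get
\[
D(B_{3L})\ge\tfrac12(aL\theta\omega)^2.
\]

\emph{Case 2: $|E\cap B_{2L}|>\gamma L^n$.} For any $x\in E$, by \eqref{inr} the ball $B_2(x)$ contains a point outside $E$. Hence $|B_3(x)\setminus E|\ge\theta\omega$ by \eqref{dout}. By \eqref{polar}, we have $\tau_e(x)<3$ with probability at least $3^{-n}\theta$. The sets $X_e:=\{x\in E\cap B_{2L}:\tau_e(x)<3\}$ therefore satisfy
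\[
\int_S|X_e|\,de\ge3^{-n}\theta\gamma L^n.
\]
Let $Y_e$ consist of the points of $X_e$ whose chord has length at most $\sqrt L$. On each line, at most $4\sqrt L+2$ longer chords meet $B_{2L}$, and each of them meets $X_e$ in a set of length at most $3$. Thus $|X_e\setminus Y_e|\le CL^{n-1/2}$. For $L$ large it follows that
\[
\int_S|Y_e|^2\,de\ge\Big(\int_S|Y_e|\,de\Big)^2\ge cL^{2n}.
\]
Now $Y_e\subseteq E_e^{B_{3L}}$. If $x,y\in Y_e$ and $|(x-y)\cdot e|\ge2\sqrt L$, then $|c_e(x)-c_e(y)|\ge\sqrt L$. The other pairs in $Y_e\times Y_e$ have measure at most $CL^{2n-1/2}$. Consequently
\[
D(B_{3L})\ge L\,\big(cL^{2n}-CL^{2n-1/2}\big)\ge1,
\]
once $L=L(n,s)$ is fixed large enough.

The lemma follows with $\eta:=\min\{1,(aL\theta\omega)^2/2\}$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sec1}

If $\diam(E)\le d_*$, then $\mu$ is concentrated on $(0,d_*)$, so both integrals in \eqref{virial} vanish. Since $\mu\ge0$ and $G'\ne0$ in $(0,d_*)$, we get $\mu=0$. By \eqref{sumD}, we have $D(B)=0$ for a ball $B$ containing $E$. Lemma~\ref{round} shows that $E$ agrees with a ball up to a null set. As $E$ is open with $C^2$ boundary, it is a ball.\qed

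\section{Proof of Theorem~\ref{T3}}\label{sec3}

Fix $\delta\in(0,1/4]$. By \eqref{inr}, we can take $\xi_\delta\le\xi_o$ so small that
\begin{equation}\label{inr2}
E\text{ contains no ball of radius larger than }(1+\delta/4)\rho.
\end{equation}
Choose $K\ge6+1/\delta$ such that
\begin{equation}\label{defK}
\frac{2n\omega}s(K-5)^{-s}\le\kappa_1\big((1-\delta/2)^{-s}-1\big),
\end{equation}
and set $R:=K+3L$. Given $\eta_\delta\in(0,\eta]$, we call $x_0\in E$ \emph{good} if
\[
D(B_{R\rho}(x_0))<\eta_\delta\,\rho^{2n+2}.
\]

\emph{Step 1: for a suitable $\eta_\delta$, every good point lies in a $\delta$-droplet.}
In this step we translate and dilate so that $x_0=0$ and $\rho=1$. Then $\kappa_E\le\kappa_1$.

Let $A$ be the union of the components of $E$ that meet $B_K$. If $x\in E\cap B_K$, then $D(B_{3L}(x))\le D(B_R)<\eta$. By Lemma~\ref{gap}, the component of $x$ lies in $B_L(x)$. Hence $A\subseteq B_R$. Also, the chords of $A$ are chords of $E$, and $|A|\ge\theta\omega$ by \eqref{din}. Lemma~\ref{round} gives a ball $B=B_r(p)$ with $r\ge\theta^{1/n}$ and
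\begin{equation}\label{close}
\int_{A\triangle B}\dist(x,\partial B)\,dx\le C\eta_\delta.
\end{equation}

Let $t:=\min\{\delta/8,\theta^{1/n}/4\}$, and fix $\eta_\delta$ so that $C\eta_\delta<\theta\omega t^{n+1}$ in \eqref{close}. We claim that
\begin{equation}\label{incl}
B_{r-2t}(p)\subseteq E\qquad\text{and}\qquad E\cap B_{K-1}\subseteq B_{r+2t}(p).
\end{equation}
If a point $x$ violates the first inclusion, consider $B_t(x)\setminus E$. If it violates the second, consider $B_t(x)\cap E$. In both cases we have a subset of $A\triangle B$ at distance at least $t$ from $\partial B$. Its measure is at least $\theta\omega t^n$, by \eqref{dout} or \eqref{din}. This contradicts \eqref{close} and proves \eqref{incl}.

By \eqref{inr2} and \eqref{incl},
\[
r+2t\le1+\delta/4+4t\le1+\delta.
\]
As $0\in E$, we have $|p|<r+2t<2$, and so $E\cap B_{K-3}(p)\subseteq B_{r+2t}(p)$. Let $r'\le r+2t$ be the supremum of $|x-p|$ over $E\cap B_{K-3}(p)$. There is $z\in\partial E$ with $|z-p|=r'$, and $E\cap B_{K-5}(z)\subseteq B_{r'}(p)$. Hence
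\[
\kappa_1\ge\kappa_E(z)\ge\kappa_1(r')^{-s}-\frac{2n\omega}s(K-5)^{-s}.
\]
By \eqref{defK} we get $r'\ge1-\delta/2$, and therefore $r-2t\ge r'-4t\ge1-\delta$. Since $1/\delta\le K-3$, the set $E\cap B_{1/\delta}(p)$ is a $\delta$-droplet containing $x_0$.

\smallskip
\emph{Step 2: most points are good.}
We return to the original scale. By \eqref{pot}, after decreasing $\xi_\delta$ we have $2R\rho\le d_*/2$. Among the points of $E$ that are not good, choose a maximal family $x_1,\dots,x_k$ with mutual distances at least $2R\rho$. The balls $B_{R\rho}(x_i)$ are disjoint, so \eqref{sumD} and \eqref{musmall} give
\[
k\,\eta_\delta\,\rho^{2n+2}\le C(2R\rho)^{n+s+2}m^{2-\alpha/n}.
\]
By Step 1 and maximality, the balls $B_{2R\rho}(x_i)$ cover the set $Z$ of points of $E$ that lie in no $\delta$-droplet. Thus, up to renaming $C_\delta$,
\begin{equation}\label{Zest}
|Z|\le k\,\omega(2R\rho)^n\le C_\delta\,\rho^sm^{2-\alpha/n}\le C_\delta\,\xi\,m.
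\end{equation}

\emph{Step 3: conclusion.}
If two droplets intersect, each of them lies within distance $3(1+\delta)\rho<\rho/\delta$ of the center of the other, so they coincide. Distinct droplets are thus disjoint, and their number $N$ is finite. By definition, each droplet satisfies
\begin{equation}\label{sep}
\dist(\Omega_i,E\setminus\Omega_i)\ge\Big(\frac1\delta-1-\delta\Big)\rho\ge\frac\rho{2\delta}.
\end{equation}
For $\xi_\delta$ small, \eqref{Zest} gives $|Z|\le m/2$. Hence $N\ge1$ and $m\le2N\omega(2\rho)^n$.

If $x\in Z$, then $E\cap B_\rho(x)\subseteq Z$ by \eqref{sep}. Using \eqref{din} and \eqref{Zest}, we get $\theta\omega\rho^n\le C_\delta\xi N\rho^n$. After enlarging $C_\delta$, this says that $N\ge1/(C_\delta\xi)$.

Finally we take $\xi_\delta<1/C_\delta$. If $N=1$, then $Z$ is empty and $\diam(E)\le4\rho\le d_*$, so $E$ is a ball by Theorem~\ref{T1}.\qed

\section{Proof of Theorem~\ref{T2}}\label{sec2}

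For $m_o$ small, (i) implies (ii) and (iv). It also implies (iii), since balls of small volume minimize $F$ under the volume constraint \cite[Theorem 1.3]{FFMMM}. By Theorem~\ref{T1}, (iv) implies (i).

Let $E$ be connected and not a ball. Then $\xi>\xi_{1/4}$: otherwise Theorem~\ref{T3} would give at least two droplets, and $E$ would be disconnected by \eqref{sep}. In view of \eqref{pot}, this forces $m\ge c$. So (ii) implies (i) for $m_o$ small.

The inequality $\xi>\xi_{1/4}$ also gives $\rho^{-s}\le Cm^{1-\alpha/n}$. The projection of $E$ onto a suitable line is an interval of length $\diam(E)$. So there are at least $\diam(E)/(2\rho)$ disjoint balls of radius $\rho$ centered in $E$. By \eqref{din}, we get $\diam(E)\le Cm\rho^{1-n}$, which proves \eqref{univ}.

It remains to show that (iii) implies (i). Let $\delta\in(0,1/4]$, to be chosen below. Suppose that $\xi\le\xi_\delta$ and that $E$ is not a ball. By Theorem~\ref{T3}, it has two $\delta$-droplets $\Omega_1$, $\Omega_2$, whose centers satisfy $|p_1-p_2|\ge4\rho$. Put $\Omega_0:=E\setminus(\Omega_1\cup\Omega_2)$. We transfer volume from one droplet to the other. The constants below do not depend on $\delta$.

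Take $\zeta_i\in C^\infty_0(B_{2\rho}(p_i))$ with $\zeta_i=1$ in $B_{3\rho/2}(p_i)$ and $|\nabla\zeta_i|\le C/\rho$. For small $|t|$, set
\[
a_i(t):=\Big(1+\frac{(-1)^i\,t\rho^n}{|\Omega_i|}\Big)^{1/n},\qquad
\Phi_t(x):=x+\sum_{i=1}^2\big(a_i(t)-1\big)\zeta_i(x)(x-p_i).
\]
The diffeomorphism $\Phi_t$ fixes $\Omega_0$ and dilates $\Omega_i$ by the factor $a_i(t)$, so $|\Phi_t(E)|=m$. We have
\begin{align*}
F(\Phi_t(E))={}&P_s(\Omega_0)+\sum_{i=1}^2a_i(t)^{n-s}P_s(\Omega_i)\\
&-\sum_{\substack{0\le i,j\le2\\ i\ne j}}\iint_{\Phi_t(\Omega_i)\times\Phi_t(\Omega_j)}\frac{dx\,dy}{|x-y|^{n+s}}
+\iint_{\Phi_t(E)\times\Phi_t(E)}\frac{dx\,dy}{|x-y|^\alpha}.
\end{align*}
For $i=1,2$, the inclusions $B_{\rho/2}(p_i)\subseteq\Omega_i\subseteq B_{2\rho}(p_i)$ give $c\rho^n\le|\Omega_i|\le C\rho^n$ and $P_s(\Omega_i)\ge c\rho^{n-s}$. So the second derivative of the first line at $t=0$ is
\[
-\frac sn\Big(1-\frac sn\Big)\sum_{i=1}^2\frac{\rho^{2n}}{|\Omega_i|^2}\,P_s(\Omega_i)\le-c\rho^{n-s}.
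\]

In the second line we change variables by $\Phi_t$, whose Jacobian $J_t$ equals $1$ or $a_i(t)^n$ on $E$. The maps $\partial_t\Phi_t$ and $\partial_t^2\Phi_t$ are Lipschitz with constant $C$. Thus, for $\gamma\in\{n+s,\alpha\}$, $x,y\in E$ and $|t|$ small,
\[
\Big|\partial_t^2\,\frac{J_t(x)J_t(y)}{|\Phi_t(x)-\Phi_t(y)|^{\gamma}}\Big|\le\frac C{|x-y|^{\gamma}},
\]
and the left hand side vanishes if $x,y\in\Omega_0$. By \eqref{sep} and \eqref{pot}, the second line contributes at most $C\rho^n(\rho/\delta)^{-s}+C\rho^nm^{1-\alpha/n}$. Altogether,
\[
\frac{d^2}{dt^2}F(\Phi_t(E))\Big|_{t=0}\le\rho^{n-s}\big(-c+C\delta^s+C\xi\big).
\]
We first fix $\delta$ small. Then, using \eqref{pot}, we fix $m_o$ so small that $m\le m_o$ implies $\xi\le\xi_\delta$ and makes the right hand side negative. So $E$ is not stable.\qed

\section{Proof of Theorem~\ref{T4}}\label{sec4}

We place $N$ congruent perturbed balls at the vertices of a regular polygon. In this section the constants may also depend on $N$.

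Fix $\beta\in(s,1)$ with $\gamma:=\beta-s<n-\alpha$. For small $u\in C^{1,\beta}(S)$ and $\sigma\in S$, let
\begin{gather*}
T_u(y):=\big(1+u(y/|y|)\big)y,\qquad A_u:=T_u(B_1),\\
h(u)(\sigma):=\kappa_{A_u}(T_u(\sigma)),\qquad v(u)(\sigma):=V_{A_u}(T_u(\sigma)).
\end{gather*}
We use the following facts from \cite[Theorem 2.1 and Section 5]{CFW}. The map $h$ is of class $C^\infty$ from a neighborhood of $0$ in $C^{1,\beta}(S)$ to $C^\gamma(S)$, and $Dh(0)=2(\mathcal L-\ell_1)$, where
\[
\mathcal Lu(\sigma):={\rm p.v.}\int_S\frac{u(\sigma)-u(\sigma')}{|\sigma-\sigma'|^{n+s}}\,d\mathcal H^{n-1}(\sigma').
\]
The spherical harmonics of degree $k$ are eigenfunctions of $\mathcal L$, with eigenvalues $0=\ell_0<\ell_1<\ell_2<\cdots$. So the kernel of $Dh(0)$ consists of the linear functions. Since $\mathcal L$ is a self-adjoint elliptic pseudodifferential operator of order $1+s$, the map $Dh(0):C^{1,\beta}(S)\to C^\gamma(S)$ is Fredholm of index zero.

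The map $v$ is also smooth near $0$, with values in $C^\gamma(S)$. To see this, write
\[
v(u)(\sigma)=\int_{B_1}\frac{(1+u(y/|y|))^n}{q(\sigma,y)^{\alpha/2}}\,dy,\qquad
q(\sigma,y):=\sum_{i=1}^n\big(T_u(\sigma)-T_u(y)\big)_i^2,
\]
and allow $u$ to be complex valued. If $\|u\|_{C^1}$ is small, then $\big|q-|\sigma-y|^2\big|\le|\sigma-y|^2/2$ and $|\nabla_\sigma q|\le C|\sigma-y|$. So $v(u)(\sigma)$ is bounded and holomorphic in $u$, and
\[
\big|q(\sigma,y)^{-\alpha/2}-q(\sigma',y)^{-\alpha/2}\big|\le C|\sigma-\sigma'|^\gamma\big(|\sigma-y|^{-\alpha-\gamma}+|\sigma'-y|^{-\alpha-\gamma}\big).
\]
As $\alpha+\gamma<n$, the functions $v(u)$ are uniformly bounded in $C^\gamma(S)$. By the Cauchy estimates, $v$ is holomorphic with values in this space.

\smallskip
\emph{Step 1: reduction to one equation.}
Let $\mathcal R$ be the rotation by $2\pi/N$ in the $(x_1,x_2)$-plane, and define $r$ by $N\omega r^n=m$. We look for a solution of the form
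\[
E=\bigcup_{j=0}^{N-1}\mathcal R^jA,\qquad A=te_1+rA_u,\qquad|A_u|=\omega.
\]
The function
\[
g(t):=\sum_{j=1}^{N-1}\sin\Big(\frac{\pi j}N\Big)\,G'\Big(2t\sin\frac{\pi j}N\Big)
\]
has the form $c_1t^{-\alpha-1}-c_2t^{-n-s-1}$ with $c_1,c_2>0$. It therefore has a unique positive zero $t_N$, which is simple, and $t_2=d_*/2$. We take $t\in[t_N/2,2t_N]$. For small $r$, the sets $\mathcal R^jA$ have disjoint closures.

It is convenient to let the whole configuration rotate. For $Q\in O(n)$, set
\[
w(u,r,t,Q)(\sigma):=\sum_{j=1}^{N-1}\int_{A_u}G\big(\big|tQe_1+rT_u(\sigma)-Q\mathcal R^jQ^{-1}(tQe_1+ry)\big|\big)\,dy.
\]
For small $|r|$ the integrand has no singularity. Changing variables by $T_u$, we see that $w$ is smooth with values in $C^\gamma(S)$. Consider the following system for $(u,b_0,b)\in C^{1,\beta}(S)\times\R\times\R^n$:
\begin{equation}\label{sys}
\begin{gathered}
h(u)+2\eps_1v(u)-2\eps_2w(u,r,t,Q)=b_0+b\cdot\sigma,\\
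|A_u|=\omega,\qquad\int_Su(\sigma)\,\sigma\,d\mathcal H^{n-1}(\sigma)=0.
\end{gathered}
\end{equation}
For $\eps_1=\eps_2=0$, it has the solution $(0,\kappa_1,0)$. The linearization there is
\[
(u,b_0,b)\mapsto\Big(Dh(0)u-b_0-b\cdot\sigma,\ \int_Su\,d\mathcal H^{n-1},\ \int_Su\,\sigma\,d\mathcal H^{n-1}\Big).
\]
This operator is Fredholm of index zero, and expansion in spherical harmonics shows that it is injective. By the Implicit Function Theorem, for small $\eps_1$, $\eps_2$ and $r$, the system \eqref{sys} has a unique solution in a fixed neighborhood of $(0,\kappa_1,0)$, and this solution depends smoothly on all the parameters.

We now put $\eps_1=r^{n+s-\alpha}$ and $\eps_2=r^{n+s}$, and write $u_Q$, $b_Q$ for the corresponding $u$, $b$. As $r\to0$, we have $u_Q\to0$ in $C^{1,\beta}(S)$, uniformly in $t$ and $Q$. Set $u:=u_{\rm Id}$ and $b:=b_{\rm Id}$. By uniqueness,
\[
u_Q=u\circ Q^{-1}\qquad\text{and}\qquad b_Q=Qb.
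\]
In particular $Q\mapsto u(Q^{-1}e_1)$ is smooth on $O(n)$, so $u\in C^\infty(S)$; this is the parameter trick of \cite{An}. If $Q$ is the reflection in a coordinate $x_i$ with $i\ge2$, then $Qe_1=e_1$ and $Q\mathcal RQ^{-1}=\mathcal R^{\pm1}$. The system \eqref{sys} is then the same for $Q$ and for the identity, so $Qb=b$. Hence $b=b_1e_1$, with $b_1=b_1(r,t)$ continuous in $t$.

For $Q={\rm Id}$, the first equation in \eqref{sys} says that, at $x=te_1+rT_u(\sigma)\in\partial A$,
\begin{equation}\label{red}
\kappa_E+2V_E=\kappa_A+2V_A-2U=r^{-s}(b_0+b_1\sigma_1),
\end{equation}
where $U(x):=\int_{E\setminus A}G(|x-y|)\,dy$. Since $\mathcal RE=E$, the set $E$ is a critical point as soon as $b_1=0$.

\smallskip
\emph{Step 2: choice of $t$.}
Let $\nu$ be the outer normal of $A$. Since $F$ is translation invariant, $\int_{\partial A}(\kappa_A+2V_A)\,\nu_1\,d\mathcal H^{n-1}=0$. We multiply \eqref{red} by $\nu_1$ and use the Divergence Theorem to get
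\[
-2\int_A\partial_1U\,dx=r^{-s}b_1\int_{\partial A}\sigma_1\nu_1\,d\mathcal H^{n-1}=r^{n-1-s}\,b_1\,\big(\omega+o(1)\big)
\]
as $r\to0$. On the other hand, $|e_1-\mathcal R^je_1|=2\sin(\pi j/N)$ and $(e_1-\mathcal R^je_1)\cdot e_1=2\sin^2(\pi j/N)$, so that
\[
\int_A\partial_1U\,dx=\omega^2r^{2n}\big(g(t)+O(r)\big).
\]
Both expansions are uniform in $t$. As $t_N$ is a simple zero of $g$, the function $b_1$ has opposite signs at $t=t_N\pm Cr$, for $C$ large and $r$ small. It therefore vanishes at some $t$ with $|t-t_N|\le Cr$.

For this $t$, the set $E$ is a smooth critical point with volume $m$ and $N$ components. If $N=2$, then
\[
\diam(E)\le2t+4r\le d_*+Cm^{1/n},
\]
while $\diam(E)>d_*$ by Theorem~\ref{T1}.\qed

\end{document}
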